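\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\VC}{\textsc{Vertex Cover}\xspace}
\newcommand{\HS}{$d$-\textsc{Hitting Set}\xspace}
\newcommand{\SP}{$d$-\textsc{Set Packing}\xspace}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\problembox}[3]{\noindent\fbox{\parbox{0.97\textwidth}{#1\hfill\textbf{Parameter:} $k$.\\ \textbf{Input:} #2\\ \textbf{Question:} #3}}\vspace{0.3cm}}

\title{Seeds and crowns: Kernels with few elements\\ in logarithmic space or linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fafianie and Kratsch showed that \HS has a logspace kernel with $\Oh(k^d)$ sets and elements. For every $d\geq 3$ we give a deterministic logspace kernel with $\Oh(k^{1+1/d})$ elements. Even in polynomial time, the best previous deterministic bound was $\Oh(k^{7/4}\log^{3/2}k)$, due to Sheng and Xiao. Our kernel re-encodes the instance one set at a time, and we prove that its number of elements is optimal up to a constant factor among such encodings. For kernels that only delete sets, we obtain $\Oh(k^d)$ sets together with $\Oh(k^{d-1+\eps})$ elements in logspace, or $\Oh(k^{d-1})$ elements in linear time, for both \HS and \SP. Finally, we give a linear-time kernel for \VC with $(2+\eps)k$ vertices, which answers a question of Fafianie and Kratsch.
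\end{abstract}

\section{Introduction}
A \emph{kernelization} efficiently replaces an instance of a hard problem by an equivalent one whose size is bounded in terms of a parameter $k$. For \HS there are two natural measures of size. The number of sets is well understood: $\Oh(k^d)$ sets suffice, and Dell and van Melkebeek~\cite{DvM} showed that the exponent cannot be lowered unless $\mathsf{NP\subseteq coNP/poly}$. Much less is known about the number of elements. For $d=2$, that is, for \VC, $2k$ vertices suffice~\cite{CKJ}. For $d\geq3$ the bound $\Oh(k^{d-1})$ of Abu-Khzam~\cite{AK} stood until Sheng and Xiao~\cite{SX} recently obtained a randomized kernel with $\Oh(k\log^3k)$ elements and a deterministic kernel with $\Oh(k^{7/4}\log^{3/2}k)$ elements. Both kernels re-encode the instance and increase the parameter.

Fafianie and Kratsch~\cite{FK} asked what remains possible when the kernelization is confined to logarithmic space or to linear time. Their main result is a logspace kernel for \HS with at most $(k+1)^d$ sets and $d(k+1)^d$ elements. They obtained the same bounds in linear time, and similar ones for \SP. They left open whether \VC has a kernel with $\Oh(k)$ vertices under either restriction. Later work treats the memory use of the linear-time kernels~\cite{vBS}, parallel kernels~\cite{BT}, and approximation in small space~\cite{BRS}, but we know of no improvement on $\Oh(k^d)$ elements in either setting.

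Our main result (Theorem~\ref{thm:main}) is a deterministic logspace kernel for \HS, $d\geq3$, with
\[
\Oh(k^{1+1/d})\text{ elements and }\Oh(k^{d+1})\text{ sets.}
\]
For $d=3$ this gives $\Oh(k^{4/3})$ elements, and the exponent tends to $1$ as $d$ grows. Both bounds improve on the deterministic polynomial-time kernel of Sheng and Xiao, which has $\Oh(k^{d+3/2}\log k)$ sets. We keep their overall plan: describe a solution by a $d$-CNF formula with few variables, fingerprint elements by polynomials, and let the formula choose its hash functions. The saving comes from the way in which $\Theta(k)$ hash tables share their variables. A table is addressed by a $d$-tuple of blocks, one for each literal of a clause, so $\Oh(k^{1/d})$ blocks suffice. Addressing of this kind is familiar from kernel \emph{lower} bounds~\cite{DM,DvM}. Our encoding translates every input set without looking at the others, and we show that any such encoding needs $\Omega(k^{1+1/d})$ elements (Theorem~\ref{thm:lower}).

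Re-encoding costs additional sets and a larger parameter. We therefore also study \emph{subfamily kernels}, which, like those of~\cite{FK}, keep $k$ and only delete sets and unused elements. For \HS with $d\geq3$ such kernels cannot reach $\Oh(k^{d-1-\eps})$ elements unless $\mathsf{NP\subseteq coNP/poly}$~\cite{SX}. For every $d\geq2$ we reach $\Oh(k^{d-1+\eps})$ elements in logspace (Theorem~\ref{thm:logsub}) and $\Oh(k^{d-1})$ elements in linear time (Theorem~\ref{thm:linsub}), while keeping the bound of $(k+1)^d$ sets. The same element bounds hold for \SP. In particular, \VC has a logspace kernel with $\Oh(k^{1+\eps})$ vertices. In linear time we get down to $(2+\eps)k$ vertices (Theorem~\ref{thm:vc}). This settles the linear-time question of~\cite{FK} and comes within a factor $k^\eps$ of the logspace question.

Earlier kernels with $\Oh(k^{d-1})$ elements~\cite{AK,AK2,vB} find a crown~\cite{CFJ} by computing a maximum bipartite matching. This is why van Bevern~\cite{vB} needs $\Oh(k^{1.5d})$ additional time. Maximum matchings can be found in almost linear time~\cite{flow}, but we know of no linear-time or logspace algorithm. We obtain exact reductions without computing one.

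\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:seeds} develops the addressing scheme, which Section~\ref{sec:main} turns into the main kernel. The matching lower bound is in Section~\ref{sec:lower}. Section~\ref{sec:crowns} describes the reduction behind our subfamily kernels, and Sections~\ref{sec:logsub} and~\ref{sec:linsub} carry it out in logspace and in linear time. Section~\ref{sec:vc} treats \VC, and Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Set families and graphs.}
We write $[a]=\{1,\ldots,a\}$. Throughout, $d\geq2$ is a constant and $\F$ is a family of $m$ nonempty sets of size at most $d$ over a ground set $U$ of size $n$. A set $S$ \emph{hits} $\F$ if it meets every member of $\F$; it is a \emph{$k$-hitting set} if also $|S|\leq k$. A \emph{$k$-packing} consists of $k$ pairwise disjoint members of $\F$. We let $\F[X]=\{F\in\F: F\subseteq X\}$ and $\F_C=\{F\setminus C: C\subseteq F\in\F\}$. In a graph, $N(A)$ is the set of all vertices with a neighbor in $A$. The size of a maximum matching of a graph $B$ is $\nu(B)$.

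\paragraph{Kernels and machine models.}
A \emph{kernel} maps an instance with parameter $k$, in polynomial time, to an instance of the same problem that has the same answer and whose size and parameter are bounded by a function of $k$. All our algorithms are deterministic. Logspace algorithms have a read-only input and a write-only output, and a composition of constantly many of them again runs in logspace. Linear time refers to a RAM with words of logarithmic length. Hidden constants may depend on $d$, and in Section~\ref{sec:logsub} also on $\eps$.

We assume $1\leq k\leq m$, since otherwise the instance is trivial or already small. Unused elements can be deleted, and the others renumbered, in logspace or in linear time. All our kernels begin with the following result.

\begin{lemma}[Fafianie and Kratsch~\cite{FK}]\label{lem:FK}
In logspace, and also in linear time, one can compute a subfamily of $\F$ with at most $(k+1)^d$ sets that has a $k$-hitting set if and only if $\F$ does. The same holds for $k$-packings, with at most $(d(k-1)+1)^d$ sets.
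\end{lemma}

\section{Seeds and blocks}\label{sec:seeds}
Our hash functions will be indexed by \emph{seeds}, and a seed will be switched on by switching on its $d$ \emph{blocks}. We need to switch on logarithmically many seeds that behave like random ones, without switching on any other seed by accident. This is a question about induced matchings in a dense hypergraph (cf.~\cite{AMS} for graphs). For the short matchings that we need, inner products suffice.

Let $\lambda\geq1$ be an integer, and put $\ell=10d\lambda$ and $\theta=8^d$. Define
\[
\Pi=\{(x,y)\in\mathbb F_2^\ell\times\mathbb F_2^\ell:\langle x,y\rangle=1\}
\qquad\text{and}\qquad \Sigma=\Pi^d .
\]
Then $|\Pi|=(2^\ell-1)2^{\ell-1}\geq4^{\ell-1}$. A \emph{seed} is an element $s=((x_1,y_1),\ldots,(x_d,y_d))$ of $\Sigma$. For $j\in[d]$, its $j$th \emph{block} is $b_j(s)=(x_j,y_{j-1})$, where $y_0=y_d$. There are at most $4^\ell$ blocks, and a seed is determined by its $d$ blocks.

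\begin{definition}
A tuple $(s_1,\ldots,s_\lambda)$ of seeds is \emph{induced} if, whenever a seed $s$ and indices $i_1,\ldots,i_d$ satisfy $b_j(s)=b_j(s_{i_j})$ for all $j\in[d]$, we have $i_1=\dots=i_d$, and hence $s=s_{i_1}$.
\end{definition}

In an induced tuple the blocks $b_j(s_1),\ldots,b_j(s_\lambda)$ are distinct for each $j$. A \emph{dual system} is a sequence $(x_1,y_1),\ldots,(x_\lambda,y_\lambda)$ in $\Pi$ with $\langle x_i,y_{i'}\rangle=0$ for all $i\neq i'$. We first show that the members of a random dual system are nearly independent.

\begin{lemma}\label{lem:dual}
Let $f_1,\ldots,f_\lambda\colon\Pi\to[0,1]$ have averages $\bar f_1,\ldots,\bar f_\lambda$. A uniformly random dual system satisfies
\[
\E\prod_i f_i(x_i,y_i)\leq\prod_i\bar f_i+\eta,\qquad\text{where }\eta=(\lambda+1)2^{(\lambda-\ell)/2}.
\]
\end{lemma}

\begin{proof}
Draw $x_1,\ldots,x_\lambda\in\mathbb F_2^\ell$ uniformly and independently. Let $\mathcal I$ be the event that they are linearly independent; it fails with probability at most $2^{\lambda-\ell}$. Let $A_i$ be the set of all $y$ with $\langle x_i,y\rangle=1$ and $\langle x_{i'},y\rangle=0$ for all $i'\neq i$, and put
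\[
G_i=2^{\lambda-\ell}\sum_{y\in A_i}f_i(x_i,y),\qquad
g_i=2^{1-\ell}\sum_{y:\,\langle x_i,y\rangle=1}f_i(x_i,y).
\]
On $\mathcal I$ we have $|A_i|=2^{\ell-\lambda}$ and so $G_i\in[0,1]$. The expectation in the lemma equals $\E[\prod_iG_i\mid\mathcal I]$. The variables $g_i\in[0,1]$ are independent, and $\E g_i=(1-2^{-\ell})\bar f_i\leq\bar f_i$.

Fix $x_i$. For each $y$ with $\langle x_i,y\rangle=1$, the event $y\in A_i$ has probability $2^{1-\lambda}$. These events are pairwise independent, because distinct nonzero vectors over $\mathbb F_2$ are linearly independent. Thus $G_i$ has conditional mean $g_i$ and conditional variance at most $2^{2\lambda-2\ell}\cdot2^{\ell-1}\cdot2^{1-\lambda}=2^{\lambda-\ell}$. It follows that $\E|G_i-g_i|\leq2^{(\lambda-\ell)/2}$. On $\mathcal I$ we have $\prod_iG_i\leq\prod_ig_i+\sum_i|G_i-g_i|$, and therefore
\[
\E\Big[\prod_iG_i\Bigm|\mathcal I\Big]\leq\E\Big[1_{\mathcal I}\prod_iG_i\Big]+\Pr[\neg\mathcal I]
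\leq\prod_i\bar f_i+\lambda2^{(\lambda-\ell)/2}+2^{\lambda-\ell}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:seeds}
Let $r\geq1$, and let $\mathcal B$ be a collection of fewer than $2^{\lambda r}$ subsets of $\Sigma$, each of size at most $|\Sigma|/\theta$. There are induced tuples $(s_{c,1},\ldots,s_{c,\lambda})$, $c\in[r]$, such that every $B\in\mathcal B$ contains $s_{c,i}$ for fewer than $\lambda r/d$ pairs $(c,i)$.
\end{lemma}

\begin{proof}
Draw $d$ independent uniformly random dual systems, and let the $j$th pair of $s_i$ be the $i$th member of the $j$th system. The tuple $(s_1,\ldots,s_\lambda)$ is induced. Indeed, suppose that $b_j(s)=b_j(s_{i_j})$ for all $j$, and let $j<d$. The $j$th pair of $s$ takes its first vector from member $i_j$ and its second vector from member $i_{j+1}$ of the $j$th system. Their inner product is $1$, so $i_j=i_{j+1}$.

Fix $B\in\mathcal B$. Let $f$ be $1$ on $B$ and $1/\theta$ on $\Sigma\setminus B$, so that its average is at most $2/\theta$. Replace the $d$ systems, one after the other, by $\lambda$ independent uniform members of $\Pi$. By Lemma~\ref{lem:dual}, applied with all other coordinates fixed, each replacement lowers $\E\prod_if(s_i)$ by at most $\eta$. At the end the seeds are independent and uniform. Hence the original tuple satisfies
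\[
\E\prod_if(s_i)\leq(2/\theta)^\lambda+d\eta,\qquad\text{where } d\eta\leq2d\lambda\cdot2^{-4d\lambda}\leq\theta^{-\lambda}.
\]
If $X$ counts the indices $i$ with $s_i\in B$, this gives $\E\,\theta^X\leq2^\lambda+1\leq4^\lambda$. Now take $r$ independent tuples. By Markov's inequality, their total count reaches $\lambda r/d$ with probability at most $4^{\lambda r}/\theta^{\lambda r/d}=2^{-\lambda r}$. A union bound over $\mathcal B$ finishes the proof.
\end{proof}

The kernel never has to find these tuples. They will be part of a satisfying assignment.

\section{Logspace kernel for Hitting Set}\label{sec:main}
\problembox{\HS}{A family $\F$ of sets of size at most $d$ over a ground set $U$, and an integer $k$.}{Does $\F$ have a $k$-hitting set?}

Let $d\geq3$. We will write a $d$-CNF formula $\Psi$ that is satisfiable exactly if $\F$ has a $k$-hitting set $S$. A first attempt uses $\Theta(k)$ hash functions $h_s$ with $\Theta(k)$ values each, as in the codes of Kautz and Singleton~\cite{KS}. For every $s$ it stores $h_s(S)$ in a table of bits and requires that $h_s(S)$ meets $h_s(F)$ for all $F\in\F$. This takes $\Theta(k^2)$ variables.

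For a given $S$, however, $\Oh(\log k)$ suitable functions already expose every set that $S$ misses. We let the assignment choose these functions and store their tables in their blocks. All other blocks are filled with ones, which satisfies the clauses of all other functions. It remains to check that the choice is suitable, and we cannot afford to do so for each element outside $S$. As in the fast decoding of group tests~\cite{CN}, we check only the places where a word leaves the prefix tree of $S$.

\paragraph{Parameters.}
By Lemma~\ref{lem:FK} we may assume $m\leq(k+1)^d$ and $n\leq d(k+1)^d\leq(k+1)^{2d}$. Put $\sigma=\lceil(k+1)^{1/(2d)}\rceil$ and $t=4d^2$. After adding unused elements we may identify $U$ with the set $[\sigma]^t$ of words of length $t$.

We use Section~\ref{sec:seeds} with the least $\lambda\geq1$ such that $4^{(\ell-1)d}\geq\theta t^2k$. Then
\[
\theta t^2k\leq|\Sigma|\leq4^{\ell d}=\Oh(k),\qquad 4^\ell=\Oh(k^{1/d}),\qquad\lambda=\Theta(\log(k+1)).
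\]
Let $r$ be least with $2^{\lambda r}>tk\sigma$; thus $r=\Oh(1)$. Let $q$ be the least prime above $4^{\ell d}$, so that $\sigma<q=\Oh(k)$. Reading its $2\ell d$ bits as an integer, we regard each seed as a distinct element of $\mathbb F_q$. For a nonempty word $w=\alpha_1\cdots\alpha_p$ over $[\sigma]$ with $p\leq t$, let
\[
h_s(w)=\alpha_1+\alpha_2s+\dots+\alpha_ps^{p-1}\in\mathbb F_q .
\]
Letters are distinct and nonzero in $\mathbb F_q$, so distinct words give distinct polynomials. Two distinct words therefore have the same hash value for fewer than $t$ seeds.

For a nonempty $S\subseteq U$ with $|S|\leq k$, let $S^*$ be the set of nonempty prefixes of words in $S$. Let $\partial S$ be the set of words outside $S^*$ that arise by appending one letter to a proper, possibly empty, prefix of a word in $S$. Then $|S^*|\leq tk$ and $|\partial S|\leq tk\sigma$. Every $u\in U\setminus S$ has a prefix in $\partial S$, namely its shortest nonempty prefix outside $S^*$.

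\paragraph{The formula.}
Below, $c\in[r]$, $i\in[\lambda]$, $j\in[d]$, $a\in\mathbb F_q$, and $b$ ranges over the blocks. We use a Boolean circuit $\Gamma$ of fan-in two. Its inputs are a list of $k$ words of $U$, with repetitions allowed, seeds $s_{c,i}$, and bits $\tau(c,i,a)$. Let $S$ be the set of listed words. The circuit accepts if and only if the words and seeds are validly encoded and
\begin{equation}\label{eq:check}
\big|\{(c,i):\tau(c,i,h_{s_{c,i}}(w))=1\}\big|<\lambda r/d\qquad\text{for every }w\in\partial S.
\end{equation}
It also has gates $e(c,i,j,b)$ that are true exactly if $b=b_j(s_{c,i})$.

The formula $\Psi$ has a variable for every input and gate of $\Gamma$, and further variables $z(c,j,b,a)$. Its clauses are as follows.
\begin{itemize}
\item[(A)] Clauses of width at most three stating that every gate has the correct value and that $\Gamma$ accepts.
\item[(B)] For all $c,i,j,b,a$, the clause $\neg e(c,i,j,b)\vee\neg z(c,j,b,a)\vee\tau(c,i,a)$.
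\item[(C)] Write each $F\in\F$ as $\{u_1,\ldots,u_d\}$ in increasing order, repeating the last element if $|F|<d$. For every $c$, every seed $s\in\Sigma$, and every choice of nonempty prefixes $w_j$ of $u_j$, take the clause
\[
\bigvee_{j=1}^dz\big(c,j,b_j(s),h_s(w_j)\big).
\]
\end{itemize}

\begin{lemma}\label{lem:size}
The formula $\Psi$ has $\Oh(k^{1+1/d})$ variables and $\Oh(k^{d+1})$ clauses of width at most $d$. It can be written in logarithmic space.
\end{lemma}

\begin{proof}
We first build $\Gamma$. Suppose that $M$ queries are to be looked up among $M$ records, where $M=k^{\Oh(1)}$ and all keys and values have $\Oh(\log k)$ bits. Sort records and queries together by key, with records first in case of ties. In one sweep, copy the value of each record to the following queries with the same key. Then sort the queries back into their original order. With Batcher's network~\cite{Bat}, which is logspace-uniform and has $\Oh(M\log^2M)$ comparators, this takes $M\log^{\Oh(1)}k$ gates.

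The circuit forms the $tk\sigma$ one-letter extensions of proper prefixes of the listed words. One batch of lookups determines which of them lie in $S^*$; the others make up $\partial S$. For each of the $\lambda r=\Oh(\log k)$ pairs $(c,i)$ it hashes all these words with schoolbook arithmetic and looks the values up in $\tau(c,i,\cdot)$. Counting then decides~\eqref{eq:check}. Each of the $\Oh(k^{1/d}\log k)$ gates $e(c,i,j,b)$ is an equality test. In total $\Gamma$ has $k\sigma\log^{\Oh(1)}k=\Oh(k^{1+1/d})$ inputs and gates, and it can be generated with $\Oh(\log k)$ bits of memory.

There are at most $rd4^\ell q=\Oh(k^{1+1/d})$ variables $z$. There are $\Oh(k^{1+1/d}\log k)$ clauses of types (A) and (B), and at most $mr|\Sigma|t^d=\Oh(k^{d+1})$ of type (C). The clauses of types (B) and (C) are produced by constantly many nested loops over objects with $\Oh(\log k)$ bits.
\end{proof}

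We turn to correctness.

\begin{lemma}\label{lem:correct}
The formula $\Psi$ is satisfiable if and only if $\F$ has a $k$-hitting set.
\end{lemma}

\begin{proof}
Take a satisfying assignment and let $S$ be its set of listed words. Suppose that $S$ misses $F=\{u_1,\ldots,u_d\}\in\F$. For each $j$ choose a prefix $w_j\in\partial S$ of $u_j$. By~\eqref{eq:check} there is a single pair $(c,i)$ such that, for $s=s_{c,i}$, we have $\tau(c,i,h_s(w_j))=0$ for all $j\in[d]$. Since $e(c,i,j,b_j(s))$ is true, (B) forces $z(c,j,b_j(s),h_s(w_j))=0$ for all $j$. This violates a clause of type (C). Hence $S$ is a $k$-hitting set.

Conversely, let $S$ be a $k$-hitting set, without loss of generality nonempty. For $w\in\partial S$ let $B_w=\{s\in\Sigma:h_s(w)\in h_s(S^*)\}$. As $w\notin S^*$, we have $|B_w|\leq t|S^*|\leq t^2k\leq|\Sigma|/\theta$. There are fewer than $2^{\lambda r}$ such sets, so Lemma~\ref{lem:seeds} applies to them and yields seeds $s_{c,i}$. Set $\tau(c,i,a)=1$ exactly if $a\in h_{s_{c,i}}(S^*)$. Then~\eqref{eq:check} holds, and evaluating $\Gamma$ satisfies (A). Define
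\[
z(c,j,b,a)=\begin{cases}\tau(c,i,a)&\text{if }b=b_j(s_{c,i})\text{ for some }i,\\ 1&\text{otherwise.}\end{cases}
\]
The index $i$ is unique because the tuples are induced. This satisfies (B).

Consider a clause of type (C), given by $F$, $c$, $s$ and $w_1,\ldots,w_d$. If some $b_j(s)$ differs from all of $b_j(s_{c,1}),\ldots,b_j(s_{c,\lambda})$, then the $j$th literal is true. Otherwise $s=s_{c,i}$ for some $i$, again because the tuple is induced. Some $u_j$ lies in $S$, so $w_j\in S^*$, and the $j$th literal equals $\tau(c,i,h_s(w_j))=1$.
\end{proof}

We return to \HS by the standard reduction, as in~\cite{SX}. If $\Psi$ has $N$ variables, we take its $2N$ literals as elements, and we take its clauses and the $N$ pairs $\{x,\neg x\}$ as sets. An $N$-hitting set contains exactly one literal of every pair, so the $N$-hitting sets are the satisfying assignments. Lemmas~\ref{lem:size} and~\ref{lem:correct} now give our main result.

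\begin{theorem}\label{thm:main}
For every $d\geq3$, \HS has a deterministic logspace kernel with $\Oh(k^{1+1/d})$ elements, $\Oh(k^{d+1})$ sets, and parameter $\Oh(k^{1+1/d})$.
\end{theorem}

\section{Lower bound for oblivious encodings}\label{sec:lower}
The clauses of types (A) and (B) do not depend on $\F$, and each clause of type (C) depends on a single set. Moreover, Lemma~\ref{lem:correct} holds for every family over $U=[\sigma]^t$, whatever its number of sets. Our construction is thus oblivious in the following sense.

\begin{definition}
An \emph{oblivious encoding} for $(U,k)$ consists of a ground set $U'$, an integer $k'$, a family $\Phi_0$, and a family $\Phi(F)$ for every nonempty $F\subseteq U$ with $|F|\leq d$. All these families consist of subsets of $U'$ of size at most $d$. We require that any family $\F$ over $U$ has a $k$-hitting set if and only if $\Phi_0\cup\bigcup_{F\in\F}\Phi(F)$ has a $k'$-hitting set.
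\end{definition}

The next bound holds regardless of computational resources. We extract a cover-free family from the encoding. Lower bounds for such families are classical~\cite{DR,SWZ}; for completeness we include the counting argument, whose core is due to Bassalygo (see~\cite{DR}).

\begin{theorem}\label{thm:lower}
If $|U|\geq(k+d)^2$, then every oblivious encoding for $(U,k)$ has $|U'|=\Omega(k^{1+1/d})$.
\end{theorem}

\begin{proof}
For $T\subseteq U'$ with $|T|\leq d$, let $B_T$ be the union of all $F$ with $T\in\Phi(F)$. These sets form a collection $\mathcal B$ with at most $(|U'|+1)^d$ members. We claim:
\begin{itemize}
\item[$(*)$] If $F,S\subseteq U$ are disjoint, $|F|=d$ and $|S|\leq k$, then some $B\in\mathcal B$ contains $F$ and avoids $S$.
\end{itemize}
We may assume $|S|=k$. Let $\F$ consist of all sets of size at most $d$ that meet $S$. It contains the singletons of $S$, so $S$ is its only $k$-hitting set, and $\F\cup\{F\}$ has none. The encodings of these two families must differ. Hence some $T\in\Phi(F)$ lies in no $\Phi(F')$ with $F'\in\F$, and $B_T$ is as claimed.

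Let $a=\lfloor k/2\rfloor$ and fix $R\subseteq U$ with $|R|=a+d-1$. For $C\subseteq R$ with $|C|=d-1$, let $\mathcal B(C)=\{B\in\mathcal B:B\cap R=C\}$. Suppose that $|\mathcal B(C)|<\binom{a+2}2$. Since $|U\setminus R|\geq\binom{a+2}2+a+1$, there are distinct $u_0,\ldots,u_a\in U\setminus R$ such that no $C\cup\{u_i\}$ belongs to $\mathcal B(C)$.

For each $i$, consider the members of $\mathcal B(C)$ that contain $u_i$ but none of $u_0,\ldots,u_{i-1}$. If there were at most $a-i$ of them, we could pick from each an element outside $C\cup\{u_i\}$. Together with $u_0,\ldots,u_{i-1}$ and $R\setminus C$, these elements would form a set $S$ of size at most $2a$ that violates $(*)$ for $F=C\cup\{u_i\}$. Thus $|\mathcal B(C)|\geq\sum_{i=0}^a(a-i+1)=\binom{a+2}2$, a contradiction.

The collections $\mathcal B(C)$ are pairwise disjoint, so $(|U'|+1)^d\geq\binom{a+d-1}{d-1}\binom{a+2}2=\Omega(k^{d+1})$.
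\end{proof}

\section{Guards and crowns}\label{sec:crowns}
\problembox{\SP}{A family $\F$ of sets of size at most $d$ over a ground set $U$, and an integer $k$.}{Does $\F$ contain a $k$-packing?}

We now turn to subfamily kernels, for all $d\geq2$. This section recasts the crown reductions of Abu-Khzam~\cite{AK,AK2} so that they need neither a maximal packing nor a maximum matching. The following two objects take their place. Let $p=dk$.

\begin{definition}
A \emph{guard} for a family $\G$ is a set $X\subseteq\bigcup\G$ such that $X$ meets every nonempty set of $\G$, or else no set of at most $p$ elements meets every nonempty set of $\G[X]$.
\end{definition}

\begin{definition}
Let $B$ be a bipartite graph with sides $H$ and $I$. A set $Z\subseteq I$ \emph{carries a crown} if there is a set $A\subseteq H$ with $N(A)\subseteq Z$ such that $H\setminus A$ can be matched into $Z\setminus N(A)$.
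\end{definition}

Let $W_0=\{\emptyset\}$. For $i=0,\ldots,d-2$, choose a guard $X_C$ for $\F_C$ for every $C\in W_i$, and put
\[
W_{i+1}=\{C\cup\{x\}:C\in W_i,\ x\in X_C\}.
\]
Let $X$ be the union of all these guards. The members of $W_i$ are $i$-element subsets of $X$. The \emph{core graph} $B$ has sides $H=W_{d-1}$ and $I=U\setminus X$, and joins $C$ to $v$ if $C\cup\{v\}\in\F$.

\begin{observation}\label{obs:core}
If every guard has at most $g$ elements, then $|H|\leq g^{d-1}$ and $|X|\leq dg^{d-1}$.
\end{observation}

\begin{lemma}\label{lem:crown}
Let $Z$ carry a crown in the core graph. Then $\F[X\cup Z]$ has a $k$-hitting set if and only if $\F$ does, and it has a $k$-packing if and only if $\F$ does.
\end{lemma}

\begin{proof}
We first show that every $F\in\F$ is of at least one of the following types:
\begin{itemize}
\item[(a)] $F\subseteq X$;
\item[(b)] $F=C\cup\{v\}$ for an edge $Cv$ of $B$;
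\item[(c)] every set of at most $p$ elements that misses $F$ also misses some member of $\F[X]$.
\end{itemize}
Choose $C\in W_i$ with $C\subseteq F$ and $i$ maximal. If $F=C$ or $i=d-1$, then $F$ has type (a) or (b). Otherwise $X_C$ misses the nonempty set $F\setminus C\in\F_C$. Since $X_C$ is a guard, any set $T$ of at most $p$ elements misses some $G\in\F_C[X_C]$. If $T$ also misses $F$, then it misses $C\cup G\in\F[X]$. So $F$ has type (c).

Let $A$ and a matching $\mu\colon H\setminus A\to Z\setminus N(A)$ witness that $Z$ carries a crown. In each of the two equivalences one direction is immediate.

Let $S$ be a $k$-hitting set for $\F[X\cup Z]$. Replace every element of $S$ of the form $\mu(C)$ by an element of $C$, and call the result $S'$. It still hits $\F[X\cup N(A)]$. It also meets every $C\in H\setminus A$, because $S$ meets $C\cup\{\mu(C)\}$. So $S'$ meets all sets of types (a) and (b). As $|S'|\leq k\leq p$, it meets those of type (c) as well.

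Now take a $k$-packing in $\F$ with as many sets of type (a) as possible. A set of type (c) can be exchanged for a member of $\F[X]$ that misses the other $k-1$ sets. Hence every set in the packing has type (a) or (b). Replace each set $C\cup\{v\}$ of type (b) with $C\notin A$ by $C\cup\{\mu(C)\}$. The elements $\mu(C)$ are distinct and lie outside $X\cup N(A)$, which contains all other elements now in use. We obtain a $k$-packing in $\F[X\cup Z]$.
\end{proof}

The reduction needs only $Z$. The set $A$ and the matching appear only in its analysis.

\section{Logspace subfamily kernels for Hitting Set and Set Packing}\label{sec:logsub}
In logspace we can afford only constantly many rounds of filtering, so each round must make progress by a factor $P$ that is a small power of $k$. In the following lemmas $t$ is a constant and $P\geq2$ is an integer that is polynomially bounded in the input size. We begin with a routine use of bounded independence.

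\begin{lemma}\label{lem:round}
Let $L_1,\ldots,L_g$ be nonempty lists of subsets of a ground set of size at most $P^t$. Suppose that, for every element $v$, the fractions of sets in $L_1,\ldots,L_g$ that contain $v$ sum to at most $1/(2P)$. In logspace one can choose a set from each list so that every element is in at most $t$ of the $g$ choices.
\end{lemma}

\begin{proof}
Let $q$ be the least prime exceeding $g$ and all list lengths. A polynomial $\varphi$ of degree at most $t$ over $\mathbb F_q$ chooses entry $\varphi(j)\bmod|L_j|$ of $L_j$. For a random $\varphi$, any $t+1$ choices are independent, and each entry of $L_j$ has probability at most $2/|L_j|$. So the probabilities $p_j$ that the $j$th choice contains $v$ sum to at most $1/P$. The probability that more than $t$ choices contain $v$ is at most $(\sum_jp_j)^{t+1}\leq P^{-t-1}$. Hence some $\varphi$ works for all $v$, and we try all polynomials in turn.
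\end{proof}

To find a guard we repeatedly remove elements of high degree, in the spirit of the small-space approximation algorithm of Biswas et al.~\cite{BRS}.

\begin{lemma}\label{lem:logguard}
Let $\G$ be a family of sets of size at most $d$, with at most $P^t$ sets and at most $P^t$ elements. A guard for $\G$ of size $\Oh(kP^2)$ can be computed in logspace.
\end{lemma}

\begin{proof}
Put $g=tp+1$ and let $\G_0$ consist of the nonempty sets of $\G$. Given $\G_i\neq\emptyset$, mark the elements that lie in at least $|\G_i|/(2gP^2)$ of its sets. There are at most $2dgP^2$ of them. Let $\G_{i+1}$ consist of the sets of $\G_i$ without a marked element. If $\G_i$ ever becomes empty, the marked elements form a guard. This happens within $t$ rounds unless some round has $|\G_{i+1}|\geq|\G_i|/P$.

In the first such round, let $\Delta\geq1$ be the maximum number of sets of $\G_{i+1}$ with a common element. Then $\Delta<|\G_{i+1}|/(2gP)$, so we can form $g$ disjoint lists of $2P\Delta$ sets each. Lemma~\ref{lem:round} yields $g$ sets such that every element lies in at most $t$ of them. No $p$ elements meet them all, so their union is a guard. There are constantly many rounds, and each runs in logspace.
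\end{proof}

Next we give almost private neighbors to every vertex whose neighborhood we do not keep entirely.

\begin{lemma}\label{lem:step}
Given a bipartite graph with sides $H$ and $J$, where $|J|<P^t$, one can compute in logspace a set $Z\subseteq J$ of size $\Oh(P^3|H|)$ with the following property. If every vertex of $Y\subseteq H$ has a neighbor in $J\setminus Z$, then $|N(Y)\cap Z|\geq P|Y|$.
\end{lemma}

\begin{proof}
Initially $Z=\emptyset$ and all vertices of $H$ are \emph{waiting}. Vertices of $J\setminus Z$ are \emph{free}. We run one round for each of $D=P^{t-1},\ldots,P,1$. At the start of a round every waiting vertex will have fewer than $DP$ free neighbors; this holds initially.

First add to $Z$ all free vertices with more than $D/(2tP^2)$ waiting neighbors. Counting edges shows that there are at most $2tP^3|H|$ of them. Then consider the waiting vertices that still have at least $D$ free neighbors. If there is one, then $\Delta=\lfloor D/(2tP^2)\rfloor\geq1$, because every free vertex now has at most $\Delta$ waiting neighbors. For each such vertex form $tP$ disjoint lists of $2P\Delta$ free neighbors, viewed as singletons. A free vertex is in at most $\Delta$ lists, so Lemma~\ref{lem:round} applies to all lists together. Add the chosen vertices to $Z$ and declare the owners of the lists \emph{served}. Every vertex that is still waiting has fewer than $D$ free neighbors, as the next round requires.

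After the last round no waiting vertex has a free neighbor. So all vertices of $Y$ are served, and together they have made $tP|Y|$ choices. A vertex of $J$ is chosen in at most one round, and at most $t$ times in that round. Hence $|N(Y)\cap Z|\geq P|Y|$.
\end{proof}

\begin{lemma}\label{lem:logcrown}
In a bipartite graph $B$ with sides $H$ and $I$, each of size less than $P^t$, a set of size $\Oh(P^3|H|)$ that carries a crown can be computed in logspace.
\end{lemma}

\begin{proof}
Let $J_0=I$. For $i=1,\ldots,t$ apply Lemma~\ref{lem:step} to $B[H\cup J_{i-1}]$, call the result $Z_i$, and put $J_i=J_{i-1}\setminus Z_i$. We return $Z=Z_1\cup\dots\cup Z_t$.

For the analysis take a maximum matching of $B[H\cup Z]$. Let $A\subseteq H$ consist of the vertices reachable in this subgraph by alternating paths from unmatched vertices of $H$, including the latter. There is no augmenting path, so $N(A)\cap Z$ is matched into $A$, and $H\setminus A$ is matched into $Z\setminus N(A)$. It remains to show that $N(A)\subseteq Z$.

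Let $A_i$ be the set of vertices in $A$ with a neighbor in $J_i$. By Lemma~\ref{lem:step} we have $|N(A_i)\cap Z_i|\geq P|A_i|$. The partners of the vertices in $N(A_i)\cap Z_i$ lie in $A$ and have a neighbor in $Z_i\subseteq J_{i-1}$. Thus $|A_{i-1}|\geq P|A_i|$. It follows that $P^t|A_t|\leq|H|<P^t$, so $A_t$ is empty.
\end{proof}

Given $\eps>0$, let $\gamma=1/\lceil(2d+1)/\eps\rceil$ and $P=\lceil(k+1)^\gamma\rceil$. After Lemma~\ref{lem:FK}, the numbers $m$ and $n^{d-1}$ are smaller than $P^t$ for a constant $t$ depending only on $d$ and $\eps$. Note that $|H|\leq n^{d-1}$. We build the $d-1$ levels of guards by Lemma~\ref{lem:logguard} and apply Lemma~\ref{lem:logcrown} to the core graph. By Observation~\ref{obs:core} we have $|X\cup Z|=\Oh(P^3(kP^2)^{d-1})=\Oh(k^{d-1+\eps})$. Lemma~\ref{lem:crown} yields the following theorem.

\begin{theorem}\label{thm:logsub}
For all $d\geq2$ and $\eps>0$, \HS and \SP have logspace subfamily kernels with $\Oh(k^{d-1+\eps})$ elements and at most $(k+1)^d$ and $(d(k-1)+1)^d$ sets, respectively. In particular, \VC has a logspace kernel with $\Oh(k^{1+\eps})$ vertices.
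\end{theorem}

\section{Linear-time kernels for Hitting Set and Set Packing}\label{sec:linsub}
In linear time guards can be found greedily, and the difficulty lies in the crown. Let $B$ be a bipartite graph with sides $H\neq\emptyset$ and $I$ and edge set $E$, and let $1/\eps$ be a positive integer. Our algorithm alternates between augmenting along short paths and cutting at a light layer, while slowly lowering its demands. This follows the construction of \emph{fair cuts} by Li, Nanongkai, Panigrahi, and Saranurak~\cite{LNPS}, with blocking flows~\cite{Din} computed locally as in~\cite{OZ}. To avoid all logarithmic factors, we let the demand of a vertex grow with its degree. The running times of the stages then form a geometric series.

Put $\Delta=1+|E|/|H|$, and give $h\in H$ the weight $w(h)=1+\lfloor\deg(h)/\Delta\rfloor$. Then $w(H)\leq2|H|$ and $\deg(h)\leq\Delta w(h)$. The algorithm grows a set $A\subseteq H$, and vertices outside $A\cup N(A)$ are \emph{live}. It keeps values $f(h,v)\geq0$ on the edges between live vertices. We write $f(h)$ and $f(v)$ for the sums at a vertex, and maintain $f(v)\leq1$ for $v\in I$. For $j\geq0$ define
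\[
\delta_j=\eps2^{-j},\qquad b_j(h)=1+\delta_jw(h),\qquad R_j=3|H|\cdot8^{-j}.
\]
The \emph{$j$-deficit} is the sum of $\max\{0,b_j(h)-f(h)\}$ over all live $h\in H$. The invariant is that after stage $j$ all values of $f$ are multiples of $\delta_j$ and the $j$-deficit is at most $R_j$. It holds for $j=0$ with $A=\emptyset$ and $f=0$.

In stage $j\geq1$, a live $h$ is \emph{rich} if $f(h)>b_j(h)$ and \emph{poor} otherwise. A poor vertex is \emph{short} if $f(h)<b_j(h)$. The residual network on the live vertices has an arc $h\to v$ for each edge, and an arc $v\to h$ if $f(h,v)>0$. A source has arcs to the short vertices. The rich vertices and the vertices $v$ with $f(v)<1$ have arcs to a sink. To \emph{augment} along a source--sink path, we add $\delta_j$ to $f$ on its arcs $h\to v$ and subtract $\delta_j$ on its arcs $v\to h$. The stage has three steps.
\begin{enumerate}
\item Let $L=16/(\eps\delta_j)$. Augment along shortest paths until every source--sink path has more than $2L+2$ arcs.
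\item Let $H_0,I_1,H_1,\ldots,I_L,H_L$ be the sets of vertices at distance $1,2,\ldots,2L+1$ from the source. Thus $H_0$ is the set of short vertices.
\item Choose $i\in[L]$ minimizing $w(H_i)$, and add $H_0\cup\dots\cup H_{i-1}$ to $A$. The vertices of $I$ that cease to be live are those of $I_1\cup\dots\cup I_i$.
\end{enumerate}
We stop after the first stage with $R_j<\delta_j$. We return $A$ and the set $Z$ of all $v\in I$ that ever had $f(v)>0$.

\begin{lemma}\label{lem:stage}
Stage $j$ maintains the invariant. It makes at most $R_{j-1}/\delta_j$ augmentations, and the vertices that are poor at some time during Step~1 have total weight at most $R_{j-1}/\delta_j$. In Step~3, the vertices of $H$ that stay live lose a total value of at most $\eps R_j$.
\end{lemma}

\begin{proof}
All values of $f$, all $b_j(h)$, and the number $1$ are multiples of $\delta_j$. An augmentation therefore keeps $f$ feasible. It raises $f(h)$ by $\delta_j$ at one short vertex and lowers it by $\delta_j$ at no more than one rich vertex. No vertex becomes short or rich. So the $j$-deficit drops by $\delta_j$, and the $(j-1)$-deficit does not increase. Both are initially at most $R_{j-1}$, which bounds the number of augmentations. A poor vertex stays poor, and it contributes at least $b_{j-1}(h)-b_j(h)=\delta_jw(h)$ to the $(j-1)$-deficit. This bounds the weight of the poor vertices.

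After Step~1, no vertex of the layers in Step~2 has an arc to the sink. Hence the vertices of $H_0,\ldots,H_L$ are poor, and $f(v)=1$ on $I_1,\ldots,I_L$. In particular $w(H_i)\leq R_{j-1}/(\delta_jL)=\eps R_j/2$. An edge of positive value at $I_1\cup\dots\cup I_i$ has its other end in $H_0\cup\dots\cup H_i$. Thus, among the vertices of $H$ that stay live, only those of $H_i$ lose value, and only they can be short afterwards. They satisfy $f(h)\leq b_j(h)\leq2w(h)$. So both the lost value and the new $j$-deficit are at most $2w(H_i)\leq\eps R_j$.
\end{proof}

\begin{lemma}\label{lem:time}
The algorithm can be implemented in time $\Oh(\eps^{-3}(|H|+|I|+|E|))$.
\end{lemma}

\begin{proof}
We store values as integer multiples of the last $\delta_j$, using $\Oh(\log(|H|/\eps))$ bits each. We maintain the sums $f(h)$ and $f(v)$ and, for each $v$, a doubly linked list of its edges of positive value. For $j\geq2$, the short vertices are found within the layer $H_i$ of the preceding stage.

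Step~1 is carried out in the phases of Dinitz's algorithm. Augmentations create no arcs at the source or the sink. So, as usual, each phase increases their distance, and there are at most $2L$ phases. A phase starts with a breadth-first search from the source. We abort it as soon as it discovers a vertex with an arc to the sink, say at depth $\rho$. At that moment all vertices of smaller depth are labeled, and every inspected edge, except possibly the last, has a poor endpoint.

A depth-first search with a current-arc pointer at each vertex then augments until no path of the current length remains. It follows the labels to depth $\rho-1$, and from there takes any arc to a vertex that has an arc to the sink. Inspecting an arc into a rich vertex thus causes an augmentation at once. All other inspected edges have a poor endpoint. Labels and pointers are reset only at visited vertices. By Lemma~\ref{lem:stage} and $\deg(h)\leq\Delta w(h)$, a phase takes time $\Oh(\Delta R_{j-1}/\delta_j)$, plus $\Oh(L)$ per augmentation. Steps~2 and~3 also inspect only edges with a poor endpoint.

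Stage $j$ is run only if $R_{j-1}\geq\delta_{j-1}$, so $R_{j-1}/\delta_j\geq1$. Its total time is therefore
\[
\Oh(L\Delta R_{j-1}/\delta_j)=\Oh(\eps^{-3}4^j8^{-j}\Delta|H|)=\Oh\big(\eps^{-3}2^{-j}(|H|+|E|)\big).
\]
Summing over $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lincrown}
The sets $A$ and $Z$ satisfy:
\begin{itemize}
\item[(1)] $N(A)\subseteq Z$, and $H\setminus A$ can be matched into $Z\setminus N(A)$;
\item[(2)] $|Z|\leq8|H|/\eps$;
\item[(3)] $|H\setminus A|+|N(A)|\leq\nu(B)+3\eps|H|$.
\end{itemize}
\end{lemma}

\begin{proof}
Every $v\in N(A)$ had $f(v)=1$ when it ceased to be live, so $N(A)\subseteq Z$. After the last stage $j$, the $j$-deficit is a multiple of $\delta_j$ smaller than $\delta_j$, and hence zero. Thus $f(h)\geq1$ for all $h\in H\setminus A$, and Hall's theorem gives~(1).

An augmentation adds at most one vertex to $Z$. By Lemma~\ref{lem:stage} we get $|Z|\leq\sum_{j\geq1}R_{j-1}/\delta_j=8|H|/\eps$, which is~(2).

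For~(3), record the values on the live edges of each $h\in A$ just before it enters $A$. These account for the value $1$ at every vertex of $N(A)$, apart from the losses in Step~3. The losses total at most $\eps\sum_{j\geq1}R_j\leq\eps|H|$. Each $h\in A$ was poor when it entered $A$, so its recorded values sum to at most $1+\eps w(h)$. Reducing each such sum to at most $1$ costs at most $2\eps|H|$ in total. What remains is a fractional matching between $A$ and $N(A)$ of value at least $|N(A)|-3\eps|H|$. Since $B$ is bipartite, there is a matching between these sets that is at least as large. It is vertex-disjoint from the matching in~(1), which proves~(3).
\end{proof}

It remains to build the core graph. Radix sort the at most $2^dm$ pairs $(C,F)$ with $C\subseteq F\in\F$ by their first component, as in~\cite{vBS}. This lists all families $\F_C$ and numbers the sets $C$ in linear time. To find a guard for $\F_C$, greedily collect disjoint nonempty sets, stopping if $p+1$ have been found. Their union is a guard of size at most $d(p+1)$. With one array of marks on $U$, cleared after each use, this takes time $\Oh(|\F_C|)$. So $X$ and the core graph, which has at most $m$ edges, are obtained in time $\Oh(n+m)$.

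We first apply Lemma~\ref{lem:FK}, then build the core graph, and then run the above algorithm on it with $\eps=1$ (taking $Z=\emptyset$ if $H=\emptyset$). Observation~\ref{obs:core} and Lemmas~\ref{lem:crown}, \ref{lem:time}, and~\ref{lem:lincrown} give the following.

\begin{theorem}\label{thm:linsub}
For every $d\geq2$, \HS and \SP have linear-time subfamily kernels with $\Oh(k^{d-1})$ elements and at most $(k+1)^d$ and $(d(k-1)+1)^d$ sets, respectively.
\end{theorem}

\section{Linear-time kernel for Vertex Cover}\label{sec:vc}
\problembox{\VC}{A graph $G=(V,E)$ and an integer $k$.}{Can all edges of $G$ be covered by at most $k$ vertices?}

By Theorem~\ref{thm:linsub} with $d=2$ we may assume $n=|V|=\Oh(k)$. To improve the constant we pass to the bipartite double cover $B$, as in the theorem of Nemhauser and Trotter~\cite{NT}. Its two sides are copies of $V$, and it joins $u$ on one side to $v$ on the other if $uv\in E$. Given $\eps\in(0,1]$, choose $\eps'=\Omega(\eps)$ such that $1/\eps'$ is an integer and $3\eps'n\leq\eps k$. Run the algorithm of Section~\ref{sec:linsub} on $B$ with $\eps'$, and regard its output $A$ as a subset of $V$. With neighborhoods taken in $G$, put
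\[
Y=V\setminus N(A),\qquad C=Y\setminus N(Y),\qquad Q=N(Y)\setminus Y.
\]
Let $G'=G-(C\cup Q)$ and $k'=k-|Q|$.

\begin{lemma}\label{lem:vc}
The instances $(G,k)$ and $(G',k')$ are equivalent. If they are yes-instances, then $G'$ has at most $2k'+\eps k$ vertices.
\end{lemma}

\begin{proof}
A neighbor of a vertex in $C$ lies in $N(Y)$ but not in $Y$. So $C$ is independent and $N(C)\subseteq Q$. No edge joins $A$ and $Y$, so $N(Y)\subseteq V\setminus A$. By Lemma~\ref{lem:lincrown}(1) there is an injection $\mu\colon N(Y)\to Y$ that sends every vertex to one of its neighbors. It maps $Y\cap N(Y)$ into itself, and hence onto itself. Therefore it maps $Q$ into $C$. Every vertex cover thus contains at least $|Q|$ vertices of $C\cup Q$, while $Q$ covers all edges that meet $C\cup Q$. This proves the equivalence.

If $G$ has a vertex cover of size at most $k$, then its two copies cover $B$, so $\nu(B)\leq2k$. By Lemma~\ref{lem:lincrown}(3),
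\[
|C|-|Q|=|Y|-|N(Y)|\geq n-|N(A)|-|V\setminus A|\geq n-2k-\eps k.
\]
Hence $G'$ has $n-|C|-|Q|\leq2k-2|Q|+\eps k$ vertices.
\end{proof}

If $k'<0$ or the bound of Lemma~\ref{lem:vc} fails, we return a single edge with parameter $0$. Otherwise we return $(G',k')$.

\begin{theorem}\label{thm:vc}
For every $\eps\in(0,1]$, \VC has a kernel with at most $(2+\eps)k$ vertices and parameter at most $k$ that is computable in time $\Oh(\eps^{-3}(|V|+|E|))$.
\end{theorem}

\section{Concluding remarks}\label{sec:conc}
We have lowered the number of elements in a logspace kernel for \HS from $\Oh(k^d)$ to $\Oh(k^{1+1/d})$ for $d\geq3$, and to $\Oh(k^{1+\eps})$ for $d=2$. We have also shown that crown reductions strong enough for a vertex-linear kernel can be found in linear time.

The statement one would most like to have is a logspace kernel with $\Oh(k)$ elements for every $d$. We have neither proved nor refuted it. For $d\geq3$ it is open even in polynomial time. Theorem~\ref{thm:lower} rules out oblivious encodings, but says nothing about encodings that depend on the whole family or that are correct only for reduced instances. For $d=2$ the obstacle to our method is the number of rounds: with constant $P$, Lemma~\ref{lem:logcrown} would compose an unbounded number of logspace algorithms.

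\end{document}
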